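\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\add}{add}
\newcommand{\B}{\mathscr B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\begin{document}
\title[Cyclotomic quantized walled Brauer algebras]{Decomposition numbers of cyclotomic quantized walled Brauer algebras}
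\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded decomposition numbers of cyclotomic quantized walled Brauer algebras in characteristic zero, for every level and all parameters. They are given by Lusztig's canonical basis of the tensor product of a lowest and a highest weight module. In arbitrary characteristic we express them through the quiver Hecke algebra of a framed quiver. The proof applies to every symmetric Kac--Moody algebra. It shows that in characteristic zero the indecomposable $1$-morphisms of the Kac--Moody $2$-category give the canonical basis of the modified quantum group, as Webster expected.
\end{abstract}
\maketitle

\section{Introduction}

The quantized walled Brauer algebra of Kosuda--Murakami \cite{KM} and Leduc \cite{Le} depends on two parameters $q$ and $\rho$. Rui and Song \cite{RS1} expressed its decomposition numbers through those of Hecke algebras when $\rho^2\notin q^{2\mathbb Z}$, and through those of $q$-Schur algebras of large degree otherwise. Over $\mathbb C$, they can therefore be computed from Kazhdan--Lusztig polynomials. This algebra is the level one member of the family of cyclotomic quantized walled Brauer algebras $\B_{r,s}$, in which Ariki--Koike algebras take the place of Hecke algebras.

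Later work has approached these algebras through categorical actions. Brundan \cite{B2} graded the level one algebras and related them to a tensor product $\V=V(-\mu)\otimes V(\lambda)$ of integrable lowest and highest weight modules. Gao, Rui and Song \cite{GRS} categorified such products in higher level in the degenerate setting. Brundan, Savage and Webster \cite{BSW2} identified $\B_{r,s}$, in every level, with an endomorphism algebra in Webster's categorification of $\V$.

What remained was the analogue of Ariki's theorem \cite{Ar}, that is, the identification of the classes of the indecomposable projective modules. Webster \cite{W1} proved that they form the canonical basis in types $ADE$. This essentially settles the case where $q$ is not a root of unity; see also \cite{CV,RS2} for the degenerate algebras over $\mathbb C$. His proof needs lowest weight modules to be highest weight modules as well, and he left the infinite types open. Lee \cite{Lee} has recently identified the underlying crystal in all types. We know of no earlier determination of the decomposition numbers in level greater than one at a root of unity.

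Here we treat all levels and all parameters. In characteristic zero, Theorem~\ref{main} labels the simple $\B_{r,s}$-modules $D_c$ by elements $c$ of Lusztig's canonical basis of $\V$, and shows that
\[
c\,|_{v=1}=\sum_{f,\sigma,\tau}\,[C(f,\sigma,\tau):D_c]\ |\sigma,\tau\rangle .
\]
The $C(f,\sigma,\tau)$ are the cell modules, and the $|\sigma,\tau\rangle$ form the standard basis of a tensor product of two Fock spaces. The theorem also gives the graded decomposition numbers. In arbitrary characteristic, Theorem~\ref{anyfield} gives the same formula with a basis obtained from the quiver Hecke algebra of a framed quiver. Our argument works for every symmetric Cartan matrix, and so it also proves that the Kac--Moody $2$-category categorifies the canonical basis of the modified quantum group (Theorem~\ref{udot}). This was known in types $ADE$ and expected in general \cite{W1}. It implies Lusztig's positivity conjecture for multiplication, which Fang and He \cite{FH3} have just proved by other means.

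Our method is modelled on the thickening construction of Fang and He \cite{FH1,FH2}. They approximate the lowest weight factor by Demazure modules, and compare the resulting tensor product with the negative part of a larger quantum group. We carry this out for categories, and we do not use their results. We add a single vertex to the quiver, as in Crawley-Boevey's framing; the new strand plays the part of a red strand in \cite{W3}. The main point is that evaluation at an extremal object is a full functor (Proposition~\ref{full}). This is a categorical form of a property of extremal vectors found by Kashiwara \cite[\S8]{Ka}; compare also \cite{Lee}. We then transport the theorem of Varagnolo--Vasserot and Rouquier along a full functor, as Webster does in \cite{W1}.

The sections are arranged as follows. Section~2 defines $\B_{r,s}$ and states the results that we quote. In Section~3 we compute the characters of the cell modules. In Section~4 we construct the full functor. Sections~5 and~6 give the decomposition numbers in arbitrary characteristic and in characteristic zero, respectively.

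\section{The cyclotomic quantized walled Brauer algebra}

In this section we fix notation and collect known results. Throughout, $\kappa$ is an algebraically closed field and $\mathcal A=\mathbb Z[v,v^{-1}]$. For a graded space $W$, put $\gdim W=\sum_d v^{-d}\dim W_d$. The shift $\langle1\rangle$ raises degrees by one and acts on Grothendieck groups as $v^{-1}$. The symbol $\Hom$ includes morphisms of all degrees. For a set $\mathcal S$ of objects, $\add\mathcal S$ consists of the direct summands of finite direct sums of shifts of objects in $\mathcal S$.

Let $\Gamma$ be a locally finite quiver without loops, with vertex set $I$ and $h_{ij}$ arrows from $i$ to $j$. Put
\[
a_{ij}=2\delta_{ij}-h_{ij}-h_{ji},\qquad Q_{ij}(x,y)=(x-y)^{h_{ij}}(y-x)^{h_{ji}}\quad(i\ne j).
\]
Let $\U$, $\dot\U$ and $\mathbf f$ be the quantum group of $(a_{ij})$, its modified form, and Lusztig's algebra with generators $\theta_i$ \cite{Lu}. We take the simple roots, and the simple coroots, to be linearly independent. The value of a weight $\zeta$ on the $i$th coroot is $\zeta_i$, and we assume that it vanishes for almost all $i$. If $I$ is infinite, each computation takes place in a finite subquiver. The coproduct is
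\[
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i .
\]
For a sequence $\bi=(i_1,\dots,i_d)$ we write $F_\bi=F_{i_1}\cdots F_{i_d}$, and similarly $E_\bi$ and $\theta_\bi$.

Fix dominant weights $\lambda,\mu$. Let $V(-\mu)$ and $V(\lambda)$ be the simple modules with lowest weight vector $\xi$ and highest weight vector $\eta$, and put $\V=V(-\mu)\otimes V(\lambda)$. Each factor has a non-degenerate symmetric bilinear form with orthogonal weight spaces, such that $(\xi,\xi)=(\eta,\eta)=1$ and $(E_ix,y)=(x,vK_iF_iy)$. We give $\V$ the product form.

The module $\V$ is generated by $\xi\otimes\eta$, and has a bar involution defined by $\overline{u(\xi\otimes\eta)}=\bar u(\xi\otimes\eta)$. Let $b,b'$ run over the canonical bases of the two factors. The \emph{canonical basis} $\mathbf B(\V)$ consists of the unique bar-invariant vectors
\begin{equation}\label{diamond}
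b\diamond b'\in b\otimes b'+\sum_{b_1,b_1'}v^{-1}\mathbb Z[v^{-1}]\,b_1\otimes b_1' .
\end{equation}
It is a basis of the integral form $\V_{\mathcal A}$, and
\begin{equation}\label{ortho}
(c,c')\in\delta_{c,c'}+v^{-1}\mathbb Z[v^{-1}]\qquad\text{for }c,c'\in\mathbf B(\V).
\end{equation}
See \cite[19.3.3, 23.3.6, 24.3.3]{Lu}.

Let $R$ be the quiver Hecke algebra over $\kappa$ with parameters $Q_{ij}$ and idempotents $e(\bi)$. Let $R^\lambda=\bigoplus_sR^\lambda_s$ be its cyclotomic quotient, where $s$ is the number of strands. For an algebra, $K_0$ refers to finitely generated graded projective right modules.

\begin{Theorem}\label{klr}\leavevmode
\begin{enumerate}
\item[(a)] \cite{KL1} There is an isomorphism $K_0(R)\cong\mathbf f_{\mathcal A}$ with $[e(\bi)R]\mapsto\theta_\bi$. Every indecomposable projective has a unique shift whose class is bar-invariant. These classes depend on $\kappa$ only through its characteristic.
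\item[(b)] \cite{KK,W3} There is an isomorphism $K_0(R^\lambda)\cong V(\lambda)_{\mathcal A}$ with $[e(\bi)R^\lambda]\mapsto F_\bi\eta$, and $\gdim e(\bi)R^\lambda e(\bj)=(F_\bi\eta,F_\bj\eta)$. The algebra $R^\lambda_{s+1}$ is projective as a left and as a right $R^\lambda_s$-module.
\item[(c)] \cite{VV,Ro2} Suppose $\operatorname{char}\kappa=0$. The bar-invariant classes of indecomposable projectives over $R$ and $R^\lambda$ are the canonical bases of $\mathbf f$ and $V(\lambda)$. Each indecomposable projective $R$-module $P$ satisfies $\gdim\End(P)\in1+v^{-1}\mathbb N[[v^{-1}]]$.
\end{enumerate}
\end{Theorem}

Let $\cU$ be the graded Kac--Moody $2$-category with parameters $Q_{ij}$ \cite{KL3,Ro1,B1}, completed under shifts, finite direct sums and summands. A \emph{word} is a product of the generating $1$-morphisms $E_i$ and $F_i$, and the indices $i$ are its \emph{colours}. We use the following standard facts.
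\begin{enumerate}
\item[(U1)] $E_i$ and $F_i$ are biadjoint up to shifts. The algebra $R$ acts by dots and crossings on the words $E_\bi$ and on the words $F_\bi$. The crossing of colours $i,j$ in these words has degree $-a_{ij}$.
\item[(U2)] If $i\neq j$, the sideways crossing $F_iE_j1_\zeta\to E_jF_i1_\zeta$ is invertible and commutes with dots. If $i=j$, the same holds modulo $2$-morphisms factoring through $\add\{1_\zeta\}$. Moreover, one of $E_iF_i1_\zeta$ and $F_iE_i1_\zeta$ is the direct sum of the other and $|\zeta_i|$ shifts of $1_\zeta$.
\item[(U3)] If $\zeta_i=a\ge0$, then $1_\zeta$ is a summand of $E_i^{(a)}F_i^{(a)}1_\zeta$ \cite{KLMS}.
\item[(U4)] Let $Y,Z$ be words. For each matching of their endpoints that respects colours and orientations, choose a diagram in which no strand crosses itself and no two strands cross twice, and choose a point on each strand. These diagrams, with any numbers of dots at the chosen points and any bubbles on the right, span $\Hom(Y,Z)$ \cite[Proposition~3.11]{KL3}.
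\end{enumerate}

\begin{Lemma}\label{order}
Every word lies in $\add$ of the words $F_\ba E_\bb$ that have no greater length and use only its colours. The same holds with $E_\bb F_\ba$ in place of $F_\ba E_\bb$.
\end{Lemma}
\begin{proof}
Use (U2) and induction, first on the length and then on the number of pairs of letters in the wrong order.
\end{proof}

The \emph{generalized cyclotomic quotient} $\cH=\cH(\lambda|\mu)$ is obtained from the $2$-representation $\cU1_{\lambda-\mu}$ by imposing three relations at the right edge of diagrams. Bubbles of positive degree vanish, $\mu_i$ dots on $E_i$ vanish, and $\lambda_i$ dots on $F_i$ vanish. We again complete under summands, and write $\one$ for the image of $1_{\lambda-\mu}$. Put $E=\bigoplus_iE_i$ and $F=\bigoplus_iF_i$. On each object of $\cH$ only finitely many summands act non-trivially.

\begin{Theorem}[Webster {\cite[\S5]{W1}}, \cite{W2}]\label{web}
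We have $K_0(\cU)\cong\dot\U_{\mathcal A}$. The category $\cH$ is Krull--Schmidt, and the following hold.
\begin{enumerate}
\item[(a)] There is an isomorphism $K_0(\cH)\cong\V_{\mathcal A}$ of $\dot\U_{\mathcal A}$-modules sending $[\one]$ to $\xi\otimes\eta$.
\item[(b)] $\gdim\Hom(Y,Z)=(\overline{[Y]},[Z])$ for all objects $Y,Z$.
\item[(c)] The natural maps $R^\mu_r\to\End(E^r\one)$ and $R^\lambda_s\to\End(F^s\one)$ are isomorphisms.
\end{enumerate}
\end{Theorem}

The category $\cH$ is identified with a tensor product categorification in \cite[Proposition~5.6]{W1}. The non-degeneracy on which Theorem~\ref{web} rests is proved for all Cartan data and all weights in \cite{W2}. By the Krull--Schmidt property, objects of $\cH$ with the same class are isomorphic.

We now define the algebras. Let $q\in\kappa^\times$ with $q^2\ne1$. Take polynomials
\[
m(u)=\prod_{c=1}^{\ell}(u-u_c),\qquad n(u)=\prod_{c=1}^{\ell'}(u-w_c)
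\]
with non-zero roots, and choose $\rho$ with $\rho^2=m(0)/n(0)$. Consider the quantum Heisenberg category of central charge $\ell'-\ell$ with parameters $q-q^{-1}$ and $\rho$ \cite{BSW1}. Let $\mathcal C(m|n)$ be its generalized cyclotomic quotient \cite[\S5]{BSW2}. In this quotient the dot on a rightmost $\uparrow$ satisfies $m$, the dot on a rightmost $\downarrow$ satisfies $n$, and the generating function of the bubbles is specialized to $n(u)/m(u)$.

\begin{Defn}
Put $\B_{r,s}=\End_{\mathcal C(m|n)}(\downarrow^s\uparrow^r)$. For $\ell=\ell'$, this is the \emph{cyclotomic quantized walled Brauer algebra} of level $\ell$.
\end{Defn}

If $m(u)=u-1$ and $n(u)=u-\rho^{-2}$, then $\mathcal C(m|n)$ is the oriented skein category and $\B_{r,s}$ is the algebra studied in \cite{RS1}; see \cite{B2,BSW2}. We shall not need to assume $\ell=\ell'$.

\begin{Theorem}[{\cite[Theorem~B]{BSW2}}]\label{bsw}
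Let $I$ be the union of the $q^{2\mathbb Z}$-orbits of the roots of $m$ and $n$, and let $\Gamma$ have an arrow from each $i$ to $q^2i$. Let $\mu_i$ and $\lambda_i$ be the multiplicities of $i$ as a root of $m$ and $n$, respectively. After forgetting the grading, $\cH(\lambda|\mu)$ is equivalent to the additive Karoubi envelope of $\mathcal C(m|n)$. The functors $E_i$ and $F_i$ correspond to the generalized $i$-eigenspaces of the dots on $\uparrow$ and $\downarrow$. The algebras $R^\mu_r$ and $R^\lambda_s$ correspond to the Ariki--Koike algebras defined by $m$ and $n$.
\end{Theorem}

So $\B_{r,s}=\End_\cH(T_{r,s})$, where $T_{r,s}=F^sE^r\one$. From now on we use this as the definition of the graded algebra $\B_{r,s}$ for arbitrary $\Gamma,\lambda,\mu$. Statements about multipartitions refer to the data of Theorem~\ref{bsw}.

\section{Characters of cell modules}

In this section we reduce the decomposition numbers to the classes of the indecomposable objects of $\cH$. Results of this kind appear in \cite{B2,GRS,W1}. We prove the graded version that we need.

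Put $A_{r,s}=R^\mu_r\otimes R^\lambda_s$ and $A=\bigoplus_{r,s}A_{r,s}$, with idempotents $e(\bb,\ba)=e(\bb)\otimes e(\ba)$. By Theorem~\ref{klr}(b), we may identify $K_0(A)$ with $\V_{\mathcal A}$ so that
\begin{equation}\label{kzero}
[e(\bb,\ba)A]=E_\bb\xi\otimes F_\ba\eta,\qquad \gdim Me(\bb,\ba)=(E_\bb\xi\otimes F_\ba\eta,[M])
\end{equation}
for every graded projective right module $M$. The second formula determines $[M]$. We define the class of a projective left module in the same way.

Let $\cI_d$ be the ideal of morphisms of $\cH$ that factor through $\add$ of the objects $Y\one$, where $Y$ is a word of length less than $d$. Put
\[
N_{r,s}(Z)=\Hom(T_{r,s},Z)/\cI_{r+s}(T_{r,s},Z).
\]
By (U2), the rightmost $F$ in $T_{r,s}$ can be moved past $E^r$, together with its dots, modulo $\cI_{r+s}$. Hence it satisfies the cyclotomic relation modulo $\cI_{r+s}$, and $N_{r,s}(Z)$ is a right $A_{r,s}$-module.

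\begin{Defn}
Let $0\le f\le\min\{r,s\}$, and let $S$ be a finite dimensional left $A_{r-f,s-f}$-module. Define a functor on $\cH$ and a left $\B_{r,s}$-module by
\[
C_S(Z)=N_{r-f,s-f}(Z)\otimes_{A}S,\qquad C(f,S)=C_S(T_{r,s}).
\]
If $S$ is graded, let $\chi_S$ be the linear form on $\V$ with $\chi_S([M])=\gdim M\otimes_AS$ for projective $M$. Thus $\chi_S(E_\bb\xi\otimes F_\ba\eta)=\gdim e(\bb,\ba)S$.
\end{Defn}

Let $\sigma$ be an $\ell$-multipartition of $r-f$ and $\tau$ an $\ell'$-multipartition of $s-f$. The node in row $x$ and column $y$ of component $c$ has residue $u_cq^{2(y-x)}$ in $\sigma$, and $w_cq^{2(x-y)}$ in $\tau$. Let $t(\sigma,\bb)$ be the number of standard $\sigma$-tableaux whose residue sequence is $\bb$ read from right to left. Define $t(\tau,\ba)$ similarly. Let $S^{\sigma,\tau}$ be the outer product of the two Specht modules, labelled so that
\[
\dim e(\bb,\ba)S^{\sigma,\tau}=t(\sigma,\bb)\,t(\tau,\ba).
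\]
It has a graded lift \cite{BKW}. The \emph{cell module} is $C(f,\sigma,\tau)=C(f,S^{\sigma,\tau})$. In level one this is the usual construction of the cell modules of \cite{RS1}, up to conjugating labels and exchanging left and right.

At $v=1$, the tensor product of the two usual Fock space embeddings is
\begin{equation}\label{fock}
E_\bb\xi\otimes F_\ba\eta\longmapsto\sum_{\sigma,\tau}t(\sigma,\bb)\,t(\tau,\ba)\,|\sigma,\tau\rangle .
\end{equation}
So $\chi_{S^{\sigma,\tau}}$ specializes to the coefficient of $|\sigma,\tau\rangle$.

\begin{Prop}\label{char}
For every object $Z$ of $\cH$, the $A_{r,s}$-module $N_{r,s}(Z)$ is projective, and $\sum_{r,s}[N_{r,s}(Z)]=[Z]$ in $\V$. Consequently $\gdim C_S(Z)=\chi_S([Z])$.
\end{Prop}

\begin{proof}
By Lemma~\ref{order}, every object lies in $\add$ of the objects $F_\bi E_\bj\one$, and their classes span $\V$. Since $N_{r,s}$ is additive, we may assume $Z=F_\bi E_\bj\one$.

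For a set $J$ of positions in $\bi$, let $\bi_J$ and $\bi^J$ be the subsequences at the positions inside and outside $J$. Let $\psi_J:F_{\bi_J}F_{\bi^J}\to F_\bi$ be the shuffle diagram. Its degree is $d_J=-\sum a_{i_ki_l}$, summed over $k<l$ with $k\notin J$ and $l\in J$. Put
\[
M_{r,s}(Z)=\bigoplus_{|J|=s}\Hom(E^r\one,F_{\bi^J}E_\bj\one)\otimes\Hom(F^s\one,F_{\bi_J}\one)\langle d_J\rangle .
\]
By adjunction and Theorem~\ref{web}(c), the first factor is, up to shift, a summand of the right $R^\mu_r$-module $R^\mu_{r+|\bi|-s}$. So $M_{r,s}(Z)$ is projective over $A_{r,s}$ by Theorem~\ref{klr}(b).

Write $\lambda^J=\sum_{k\notin J}\lambda_{i_k}$. The coproduct gives, for $y\in V(-\mu)$,
\[
F_\bi(y\otimes\eta)=\sum_Jv^{-d_J-\lambda^J}F_{\bi^J}y\otimes F_{\bi_J}\eta .
\]
Also $[E_\bj\one]=E_\bj\xi\otimes\eta$. By Theorem~\ref{web}(b), it follows that
\begin{align*}
\gdim M_{r,s}(Z)e(\bb,\ba)&=\sum_{|J|=s}v^{-d_J-\lambda^J}(E_\bb\xi,F_{\bi^J}E_\bj\xi)(F_\ba\eta,F_{\bi_J}\eta)\\
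&=(E_\bb\xi\otimes F_\ba\eta,[Z])
\end{align*}
whenever $|\bb|=r$ and $|\ba|=s$. By \eqref{kzero}, $\sum_{r,s}[M_{r,s}(Z)]=[Z]$.

There is a graded $A_{r,s}$-homomorphism
\begin{equation}\label{onto}
M_{r,s}(Z)\longrightarrow N_{r,s}(Z).
\end{equation}
It sends $g\otimes h$ to the diagram obtained by placing a lift of $h$ to the left of $g$, and then composing with $\psi_J$. It is surjective by (U4). Indeed, a matching that joins two endpoints of $T_{r,s}$ can be drawn so as to factor through a shorter word. Any other matching joins the $s$ letters $F$ of $T_{r,s}$ to a set $J$ of positions in $\bi$, and can be drawn in the form just described.

It remains to prove that \eqref{onto} is injective. Let $Y$ be another object of the form $F_{\bi'}E_{\bj'}\one$. Turning the diagrams upside down gives projective left modules $M'_{r,s}(Y)$, of total class $[Y]$, which map onto $\Hom(Y,T_{r,s})/\cI_{r+s}$. By Lemma~\ref{order}, composition gives surjections
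\begin{equation}\label{layer}
\bigoplus_{r+s=d}M_{r,s}(Z)\otimes_{A}M'_{r,s}(Y)\longrightarrow\cI_{d+1}(Y,Z)/\cI_d(Y,Z).
\end{equation}
Summed over $d$, the left sides have dimension $([Y],[Z])|_{v=1}$ by \eqref{kzero}. The right sides have the same total dimension, by Theorem~\ref{web}(b). So every map \eqref{layer} is bijective. Now take the direct sum over the words $Y$ that make up $T_{r,s}$. Since $M'_{r,s}(T_{r,s})=A_{r,s}$, the $(r,s)$-component of \eqref{layer} becomes \eqref{onto}, which is therefore injective.
\end{proof}

Write $[M:D]_v=\sum_dv^{-d}[M:D\langle d\rangle]$ for graded composition multiplicities.

\begin{Cor}\label{mult}
Let $P$ run over representatives, up to shift, of the indecomposable objects in $\add\{T_{r,s}\}$. The heads $D_P$ of the modules $\Hom(P,T_{r,s})$ form a complete set of pairwise non-isomorphic simple $\B_{r,s}$-modules, and
\[
[C(f,S):D_P]_v=\chi_S([P]).
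\]
\end{Cor}
\begin{proof}
The modules $\Hom(P,T_{r,s})$ are the indecomposable projectives. By Yoneda's lemma,
\[
\Hom_{\B_{r,s}}\bigl(\Hom(P,T_{r,s}),C_S(T_{r,s})\bigr)\cong C_S(P).
\]
Now apply Proposition~\ref{char}.
\end{proof}

\section{Extremal objects and the framed quiver}

In this section we obtain every object of $\cH$ from a projective module over a quiver Hecke algebra. The characteristic of $\kappa$ is arbitrary.

Let $\tilde\Gamma$ be obtained from $\Gamma$ by adding a vertex $\infty$, and $\lambda_i$ arrows from $i$ to $\infty$ for each $i\in I$. A tilde marks anything attached to $\tilde\Gamma$. Let $\tilde\lambda$ be the fundamental weight at $\infty$, and let $\tilde\mu$ be a dominant weight with $\tilde\mu_i=\mu_i$ for $i\in I$. Put $\tilde\cH=\cH(\tilde\lambda|\tilde\mu)$. Bold letters continue to denote sequences in $I$.

The vector $F_\infty\tilde\eta$ has norm one, and is a highest weight vector of weight $\lambda$ for $\U$. We identify $\xi$ with $\tilde\xi$ and $\eta$ with $F_\infty\tilde\eta$. This embeds $\V$ in $\tilde\V$ as a $\U$-module, preserving the forms. Since $\tilde\eta$ spans a trivial $\U$-module and $F_\infty$ kills $V(-\mu)$, we have
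\begin{equation}\label{frame}
u(y\otimes\tilde\eta)=uy\otimes\tilde\eta,\qquad F_\infty(y\otimes\tilde\eta)=y\otimes\eta
\end{equation}
for $u\in\U$ and $y\in V(-\mu)$.

\begin{Lemma}\label{embed}
The rule $Y\one\mapsto YF_\infty\tilde\one$ defines a fully faithful graded functor $\cH\to\tilde\cH$. It commutes with $\cU$ and induces the inclusion $\V\subset\tilde\V$.
\end{Lemma}

\begin{proof}
We first check the three defining relations of $\cH$ on the object $F_\infty\tilde\one$. Its endomorphism algebra is $\kappa$, so bubbles of positive degree act as zero, and so does the dot on $F_\infty$. The isomorphism $E_iF_\infty\tilde\one\cong F_\infty E_i\tilde\one$ commutes with dots, so $\mu_i$ dots on $E_i$ act as zero. The double crossing on $F_iF_\infty\tilde\one$ equals, up to sign, $\lambda_i$ dots on $F_i$. It factors through $F_\infty F_i\tilde\one$, which is zero because $\tilde\lambda_i=0$. So the functor exists, and its effect on classes follows from \eqref{frame}.

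Next consider the map
\begin{equation}\label{ff}
\Hom(F_\bi\one,F_\bj\one)\longrightarrow\Hom(F_\bi F_\infty\tilde\one,F_\bj F_\infty\tilde\one).
\end{equation}
In the spanning set (U4) of the target, the strand of colour $\infty$ can be drawn without crossings, and dots on it vanish. So \eqref{ff} is surjective. Both sides have graded dimension $(F_\bi\eta,F_\bj\eta)$ by Theorem~\ref{web}(b), so it is bijective.

By adjunction, the functor is therefore bijective on each $\Hom(\one,E_\bb F_\ba\one)$. By Lemma~\ref{order}, it is bijective on $\Hom(\one,Z)$ for every $Z$. A second use of adjunction proves that it is fully faithful.
\end{proof}

We identify $\cH$ with its essential image in $\tilde\cH$.

\begin{Defn}
For each sequence $\bk$ in $I$, define $x_\bk\in V(-\mu)$ and an object $X_\bk$ of $\tilde\cH$ as follows. Put $x_\emptyset=\xi$ and $X_\emptyset=\tilde\one$. If $x_\bk$ has weight $\zeta$ and $i\in I$, put $a=\max\{0,-\zeta_i\}$ and
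\[
x_{(i,\bk)}=E_i^{(a)}x_\bk,\qquad X_{(i,\bk)}=E_i^{(a)}X_\bk .
\]
\end{Defn}

\begin{Lemma}\label{ext}\leavevmode
\begin{enumerate}
\item[(a)] With $a$ as above, $E_iX_{(i,\bk)}=0$ and $F_i^{(a)}X_{(i,\bk)}\cong X_\bk$. Moreover $\End(X_\bk)=\kappa$.
\item[(b)] Let $\mathcal D_\bk$ be $\add$ of the objects $F_\bj X_\bk$, for all sequences $\bj$ in $I$. If $\bb$ is a subsequence of $\bk$, then $E_\bb\tilde\one\in\mathcal D_\bk$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By induction, $x_\bk$ is a non-zero vector whose weight $\zeta$ is conjugate to $-\mu$ under the Weyl group. Such a vector lies at one end of its $i$-string: $F_ix_\bk=0$ if $\zeta_i\le0$, and $E_ix_\bk=0$ if $\zeta_i\ge0$. The representation theory of $U_v(\mathfrak{sl}_2)$ now gives
\[
E_ix_{(i,\bk)}=0,\qquad F_i^{(a)}x_{(i,\bk)}=x_\bk,\qquad (x_{(i,\bk)},x_{(i,\bk)})=(x_\bk,x_\bk)=1 .
\]
By \eqref{frame}, $[X_\bk]=x_\bk\otimes\tilde\eta$, and this class is bar-invariant. So (a) follows from Theorem~\ref{web}.

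By (a), $\mathcal D_\bk\subseteq\mathcal D_{(i,\bk)}$. By (U2), the object $E_iF_\bj X_{(i,\bk)}$ lies in $\add$ of $F_\bj E_iX_{(i,\bk)}=0$ and the objects $F_{\bj'}X_{(i,\bk)}$, where $\bj'$ is obtained by deleting an entry of $\bj$. Hence $\mathcal D_{(i,\bk)}$ is stable under $E_i$. Part (b) follows by induction on the length of $\bk$.
\end{proof}

The next result is the key step.

\begin{Prop}\label{full}
For all $1$-morphisms $Y,Z$ of $\tilde\cU$ starting at the weight of $X_\bk$, the evaluation map
\[
\Hom_{\tilde\cU}(Y,Z)\longrightarrow\Hom_{\tilde\cH}(YX_\bk,ZX_\bk)
\]
is surjective.
\end{Prop}

\begin{proof}
For $\bk=\emptyset$ this holds by the definition of $\tilde\cH$. Assume it for $X=X_\bk$, and let $X'=X_{(i,\bk)}=E_i^{(a)}X$. We may suppose $a>0$. Then the weight $\zeta'$ of $X'$ satisfies $\zeta'_i=a$. Put $G=F_i^{(a)}1_{\zeta'}$ and $G'=1_{\zeta'}E_i^{(a)}$. For $Y,Z$ starting at $\zeta'$, consider
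\[
\Hom(YG',ZG')\longrightarrow\Hom(YG'G,ZG'G)\longrightarrow\Hom(YG'GX',ZG'GX').
\]
The composite is evaluation at $GX'$, which is isomorphic to $X$ by Lemma~\ref{ext}(a). So the composite is surjective, and hence so is the second map. By (U3), $1_{\zeta'}$ is a summand of $G'G$. Thus $Y$ and $Z$ are summands of $YG'G$ and $ZG'G$. The evaluation map for $(Y,Z)$ at $X'$ is then a direct summand of the second map, and is surjective.
\end{proof}

Let $\mathcal P$ be $\add$ of the projective modules $e(\bi,\infty,\bj)\tilde R$. Its Grothendieck group spans the subspace $\mathbf f\,\theta_\infty\mathbf f$ of $\tilde{\mathbf f}$. Let $\tilde{\mathbf B}_\kappa$ be the set of bar-invariant classes of its indecomposable objects. Write $\tilde P_b$ for the object with class $b\in\tilde{\mathbf B}_\kappa$.

\begin{Theorem}\label{functor}\leavevmode
\begin{enumerate}
\item[(a)] The rule $e(\bi,\infty,\bj)\tilde R\mapsto F_\bi F_\infty F_\bj X_\bk$ defines a full graded functor $\Phi_\bk:\mathcal P\to\cH$. On Grothendieck groups it induces the map
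\[
\pi_\bk:\mathbf f\,\theta_\infty\mathbf f\to\V,\qquad \theta_\bi\theta_\infty\theta_\bj\mapsto F_\bi(F_\bj x_\bk\otimes\eta),
\]
which commutes with the bar involutions.
\item[(b)] If $\bb$ is a subsequence of $\bk$, then $\add\{F_\ba E_\bb\one\}$ lies in the essential image of $\Phi_\bk$ for every $\ba$.
\item[(c)] Every indecomposable object of $\cH$ has a unique shift with bar-invariant class. These classes form an $\mathcal A$-basis $\mathbf B_\kappa$ of $\V_{\mathcal A}$, and
\[
\mathbf B_\kappa=\bigcup_\bk\pi_\bk(\tilde{\mathbf B}_\kappa)\setminus\{0\}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The action of $\tilde R$ on words in the letters $F$ gives a functor $\mathcal P\to\tilde\cH$. By (U4), the $2$-morphisms between such words are spanned by elements of $\tilde R$ multiplied by bubbles on the right. These bubbles act on $X_\bk$ by scalars, since $\End(X_\bk)=\kappa$. So the functor is full by Proposition~\ref{full}.

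We have $F_i\tilde\one=0$ for $i\in I$. By Lemma~\ref{order}, $F_\bj X_\bk$ therefore lies in $\add$ of the objects $E_\bb\tilde\one$. By (U2),
\begin{equation}\label{slide}
F_\ba F_\infty E_\bb\tilde\one\cong F_\ba E_\bb F_\infty\tilde\one=F_\ba E_\bb\one .
\end{equation}
Hence the functor takes values in $\cH$. The formula for $\pi_\bk$ follows from \eqref{frame}.

The vector $F_\bj x_\bk$ is bar-invariant, so it equals $u\xi$ for some bar-invariant $u\in\U^+$. Then $F_\bi(F_\bj x_\bk\otimes\eta)=F_\bi u(\xi\otimes\eta)$ is bar-invariant. So $\pi_\bk$ commutes with the bar involutions.

(b) A quotient of a local ring is local or zero. Since $\Phi_\bk$ is full, it sends each indecomposable object to an indecomposable object or to zero. Its essential image is therefore closed under summands. By Lemma~\ref{ext}(b), this image contains the left side of \eqref{slide}.

(c) By Lemma~\ref{order} and (b), every indecomposable object of $\cH$ is a shift of $\Phi_\bk(\tilde P_b)$ for some $\bk$ and $b$. Conversely, every non-zero $\Phi_\bk(\tilde P_b)$ is indecomposable. Its class $\pi_\bk(b)$ is bar-invariant by (a), and no other shift has this property. The basis statement follows from Theorem~\ref{web}(a).
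\end{proof}

\section{Decomposition numbers of $\B_{r,s}$ in arbitrary characteristic}

In this section we combine Sections~3 and~4. Fix $r$ and $s$. Only finitely many sequences $\bb$ of length $r$ satisfy $E_\bb\xi\neq0$. Fix a sequence $\bk$ that contains all of them as subsequences.

For $p\in\mathbf B_\kappa$, let $P_p$ be the indecomposable object of class $p$. Let $\mathbf B_\kappa(r,s)$ be the set of those $p$ that occur in the expansion of $(\sum_iF_i)^s(\sum_iE_i)^r(\xi\otimes\eta)$ in the basis $\mathbf B_\kappa$. For such $p$, write $D_p=D_{P_p}$.

\begin{Theorem}\label{anyfield}
Let $\kappa$ have any characteristic.
\begin{enumerate}
\item[(a)] The graded algebra $\B_{r,s}$ is a quotient of $\End_{\tilde R}(\tilde P)$ for some $\tilde P\in\mathcal P$.
\item[(b)] The modules $D_p$, for $p\in\mathbf B_\kappa(r,s)$, form a complete set of pairwise non-isomorphic simple $\B_{r,s}$-modules. Each such $p$ equals $\pi_\bk(b)$ for some $b\in\tilde{\mathbf B}_\kappa$.
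\item[(c)] For $p=\pi_\bk(b)\in\mathbf B_\kappa(r,s)$ and every graded $A_{r-f,s-f}$-module $S$,
\[
[C(f,S):D_p]_v=\chi_S(\pi_\bk(b)).
\]
In particular, $[C(f,\sigma,\tau):D_p]$ is the coefficient of $|\sigma,\tau\rangle$ in $\pi_\bk(b)|_{v=1}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{functor}(b), $T_{r,s}\cong\Phi_\bk(\tilde P)$ for some $\tilde P\in\mathcal P$. Fullness gives (a). The object $P_p$ lies in $\add\{T_{r,s}\}$ exactly when $p$ occurs in $[T_{r,s}]$. In that case it is a shift of the image of an indecomposable summand of $\tilde P$. So (b) and (c) follow from Theorem~\ref{functor}(c), Corollary~\ref{mult} and \eqref{fock}.
\end{proof}

The functor $C_S\circ\Phi_\bk$ is an $\tilde R$-module with the explicit character $\chi_S\circ\pi_\bk$. So part (c) identifies the decomposition numbers of $\B_{r,s}$ with composition multiplicities for $\tilde R$. By Theorem~\ref{klr}(a), they depend only on $\Gamma$, $\lambda$, $\mu$ and the characteristic of $\kappa$.

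\section{Decomposition numbers of $\B_{r,s}$ in characteristic zero}

In this section we assume $\operatorname{char}\kappa=0$, and identify the basis $\mathbf B_\kappa$.

\begin{Theorem}\label{canonical}
For every $\Gamma$ and all dominant weights $\lambda,\mu$, we have $\mathbf B_\kappa=\mathbf B(\V)$.
\end{Theorem}

\begin{proof}
Let $p\in\mathbf B_\kappa$. By Theorem~\ref{functor}, $P_p\cong\Phi_\bk(\tilde P_b)$ for some $\bk$ and $b$, and $\End(P_p)$ is a non-zero graded quotient of $\End(\tilde P_b)$. Apply Theorem~\ref{klr}(c) to $\tilde\Gamma$. Since $p$ is bar-invariant, Theorem~\ref{web}(b) gives
\[
(p,p)=\gdim\End(P_p)\in1+v^{-1}\mathbb N[v^{-1}].
\]

Write $p=\sum_cp_c\,c$, where $c$ runs over $\mathbf B(\V)$ and $p_c\in\mathcal A$. Each $p_c$ is bar-invariant, so the largest exponent $d$ of $v$ occurring in any $p_c$ is non-negative. By \eqref{ortho}, the coefficient of $v^{2d}$ in $(p,p)$ is the sum of the squares of the coefficients of $v^d$ in the $p_c$. This sum is positive, so $d=0$. The $p_c$ are thus integers with $\sum_cp_c^2=1$, and $p=\pm c$ for some $c\in\mathbf B(\V)$.

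By Proposition~\ref{char}, $p$ is the class of a projective $A$-module. By Theorem~\ref{klr}(c), its coefficients in the basis $\{b\otimes b'\}$ lie in $\mathbb N[v,v^{-1}]$. By \eqref{diamond}, one coefficient of $c$ equals $1$. Hence $p=c$. So $\mathbf B_\kappa\subseteq\mathbf B(\V)$, and both sets are bases.
\end{proof}

For $c\in\mathbf B(\V)$, write $c=\sum_{b,b'}d_{b,b';c}(v)\,b\otimes b'$. Let $L_{b,b'}$ be the simple graded left $A$-module such that $\chi_{L_{b,b'}}$ is the coefficient of $b\otimes b'$.

\begin{Theorem}\label{main}
Suppose $\operatorname{char}\kappa=0$. The following hold for all levels and all parameters, whether or not $q$ is a root of unity.
\begin{enumerate}
\item[(a)] The simple $\B_{r,s}$-modules $D_c$ are indexed by the elements $c\in\mathbf B(\V)$ that occur in $(\sum_iF_i)^s(\sum_iE_i)^r(\xi\otimes\eta)$.
\item[(b)] $[C(f,\sigma,\tau):D_c]$ is the coefficient of $|\sigma,\tau\rangle$ in $c|_{v=1}$.
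\item[(c)] For every graded $A_{r-f,s-f}$-module $S$, in particular for a graded Specht module,
\[
[C(f,S):D_c]_v=\chi_S(c)=\sum_{b,b'}d_{b,b';c}(v)\,[S:L_{b,b'}]_v .
\]
\item[(d)] $\B_{r,s}$ is graded Morita equivalent to a non-negatively graded algebra whose degree zero part is semisimple.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (a)--(c) follow from Theorems~\ref{anyfield} and~\ref{canonical}, together with $\chi_S(b\otimes b')=[S:L_{b,b'}]_v$. For (d), take the algebra $\End(\bigoplus_cP_c)$, with $c$ as in (a), and use Theorem~\ref{web}(b) and \eqref{ortho}.
\end{proof}

For Specht modules, the multiplicities $[S:L_{b,b'}]_v$ are known from the theorems of Ariki \cite{Ar} and Brundan--Kleshchev \cite{BK}. The polynomials $d_{b,b';c}$ are computed by the usual triangular recursion from \eqref{diamond}.

\begin{example}
Let $q^2=-1$, $m(u)=n(u)=u^2-1$ and $(r,s)=(2,1)$. Then $I=\{i,j\}$ with $i=1$, $j=-1$ and $a_{ij}=-2$. Both $\lambda$ and $\mu$ take the value $1$ at each vertex. Put $c_0=E_i\xi\otimes\eta$. The coproduct gives
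\begin{align*}
F_jE_iE_j(\xi\otimes\eta)&=E_iE_j\xi\otimes F_j\eta+v^{-1}c_0,\\
F_jE_jE_i(\xi\otimes\eta)&=E_jE_i\xi\otimes F_j\eta+(v+v^{-1}+v^{-3})c_0 .
\end{align*}
The first vector is a canonical basis element $c_1$. The second is $c_2+(v+v^{-1})c_0$, where $c_2=E_jE_i\xi\otimes F_j\eta+v^{-3}c_0$ is canonical. Let $S$ be the one-dimensional $A_{1,0}$-module of residue $i$. The cell module $C(1,S)$ has dimension $4$. Its composition factors are $D_{c_0}$, $D_{c_1}\langle1\rangle$ and $D_{c_2}\langle3\rangle$, of dimensions $2$, $1$ and $1$.
\end{example}

Letting $\lambda$ and $\mu$ grow gives the result expected in \cite{W1}.

\begin{Theorem}\label{udot}
Suppose $\operatorname{char}\kappa=0$. For every $\Gamma$, the classes of the indecomposable $1$-morphisms of $\cU$ are, up to powers of $v$, exactly the elements of Lusztig's canonical basis of $\dot\U$.
\end{Theorem}

\begin{proof}
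Let $P$ be an indecomposable $1$-morphism starting at $\zeta$. Write $[P]=\sum_bp_b\,b$, a finite sum over canonical basis elements with $p_b\neq0$. By \cite[25.2.1]{Lu}, we can choose dominant $\lambda,\mu$ with $\lambda-\mu=\zeta$ such that the vectors $b(\xi\otimes\eta)$, for the $b$ in this sum, are distinct elements of $\mathbf B(\V)$. Then $P\one\ne0$. The functor $\cU1_\zeta\to\cH$ is full, so $P\one$ is indecomposable.

By Theorem~\ref{canonical}, the class of $P\one$ is a power of $v$ times one element of $\mathbf B(\V)$. Hence $[P]=v^db$ for some $d$ and $b$. The indecomposable $1$-morphisms, taken up to shift, give a basis of $K_0(\cU)=\dot\U_{\mathcal A}$. So every $b$ arises in this way.
\end{proof}

A composite of $1$-morphisms is a direct sum of shifts of indecomposable ones. So the structure constants of multiplication in the canonical basis of $\dot\U$ lie in $\mathbb N[v,v^{-1}]$. This is the multiplication part of \cite[Conjecture~25.4.2]{Lu}, first proved in full in \cite{FH3}.

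Finally, we comment on the scope of these results. Theorem~\ref{bsw} also holds for the degenerate Heisenberg category, with arrows $i\to i+1$. So Theorem~\ref{anyfield} applies to the degenerate cyclotomic walled Brauer algebras, and in particular to the classical walled Brauer algebra in characteristic $p$. In positive characteristic that theorem is a reduction and not a closed formula: the cell modules with $f=0$ already contain the decomposition problem for Hecke algebras and symmetric groups. Webster also expects Theorem~\ref{canonical} to hold for his categorifications of tensor products with more than two factors. We have not treated these, though adding one framing vertex for each factor seems a natural approach.

\begin{thebibliography}{99}
\bibitem{Ar} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996), 789--808.
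\bibitem{B1} J.~Brundan, \emph{On the definition of Kac--Moody $2$-category}, Math. Ann. \textbf{364} (2016), 353--372.
\bibitem{B2} J.~Brundan, \emph{Representations of the oriented skein category}, arXiv:1712.08953.
\bibitem{BK} J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009), 1883--1942.
\bibitem{BKW} J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. \textbf{655} (2011), 61--87.
\bibitem{BSW1} J.~Brundan, A.~Savage and B.~Webster, \emph{On the definition of quantum Heisenberg category}, Algebra Number Theory \textbf{14} (2020), 275--321.
\bibitem{BSW2} J.~Brundan, A.~Savage and B.~Webster, \emph{Heisenberg and Kac--Moody categorification}, Selecta Math. \textbf{26} (2020); arXiv:1907.11988.
\bibitem{CV} A.~Cox and M.~De~Visscher, \emph{Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra}, J. Algebra \textbf{340} (2011), 151--181.
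\bibitem{FH1} J.~Fang and X.~He, \emph{Canonical bases of tensor products and positivity properties}, arXiv:2510.12154.
\bibitem{FH2} J.~Fang and X.~He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.
\bibitem{FH3} J.~Fang and X.~He, \emph{Multiplication from comultiplication in modified quantum groups}, arXiv:2611.41487.
\bibitem{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Representations of cyclotomic oriented Brauer categories}, arXiv:2102.06918.
\bibitem{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012), 699--742.
\bibitem{Ka} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. \textbf{73} (1994), 383--413.
\bibitem{KL1} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I, II}, Represent. Theory \textbf{13} (2009), 309--347; Trans. Amer. Math. Soc. \textbf{363} (2011), 2685--2700.
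\bibitem{KL3} M.~Khovanov and A.~Lauda, \emph{A categorification of quantum $\mathfrak{sl}(n)$}, Quantum Topol. \textbf{1} (2010), 1--92.
\bibitem{KLMS} M.~Khovanov, A.~Lauda, M.~Mackaay and M.~Sto\v si\'c, \emph{Extended graphical calculus for categorified quantum $\mathfrak{sl}(2)$}, Mem. Amer. Math. Soc. \textbf{219} (2012).
\bibitem{KM} M.~Kosuda and J.~Murakami, \emph{Centralizer algebras of the mixed tensor representations of quantum group $U_q(\mathfrak{gl}(n,\mathbb C))$}, Osaka J. Math. \textbf{30} (1993), 475--507.
\bibitem{Le} R.~Leduc, \emph{A two-parameter version of the centralizer algebra of the mixed tensor representation of the general linear group and quantum general linear group}, thesis, University of Wisconsin--Madison, 1994.
\bibitem{Lee} S.-H.~Lee, \emph{The crystal of the categorified quantum group}, arXiv:2609.30073.
\bibitem{Lu} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
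\bibitem{Ro1} R.~Rouquier, \emph{$2$-Kac--Moody algebras}, arXiv:0812.5023.
\bibitem{Ro2} R.~Rouquier, \emph{Quiver Hecke algebras and $2$-Lie algebras}, Algebra Colloq. \textbf{19} (2012), 359--410.
\bibitem{RS1} H.~Rui and L.~Song, \emph{Decomposition numbers of quantized walled Brauer algebras}, arXiv:1403.7740.
\bibitem{RS2} H.~Rui and L.~Song, \emph{Mixed Schur--Weyl duality between general linear Lie algebras and cyclotomic walled Brauer algebras}, arXiv:1509.05855.
\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{Canonical bases and KLR-algebras}, J. Reine Angew. Math. \textbf{659} (2011), 67--100.
\bibitem{W1} B.~Webster, \emph{Canonical bases and higher representation theory}, Compos. Math. \textbf{151} (2015), 121--166; arXiv:1209.0051.
\bibitem{W2} B.~Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.
\bibitem{W3} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017).
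\end{thebibliography}

\end{document}
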